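\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}

\title[Prime averages by a sieve]{Prime Averages by a Sieve: \\ A Short Proof of the Improving and Sparse Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Krause, Lacey and Yang proved that the prime averages
\[
\mathcal A_N f(x)=N^{-1}\sum_{p\in\mathbb P\;:\;p\le N}(\log p)f(x-p)
\]
obey scale-free $\ell^r$-improving inequalities, and that their maximal function has sparse type $(r,s)$ for all $1<r,s<2$. We give a short, elementary proof of both theorems. Since the averages are positive, their kernels can be bounded above by Selberg's sieve weight, which is a finite combination of Ramanujan sums. After that, the Hardy--Littlewood maximal theorem, Plancherel's theorem and interpolation suffice. No use is made of the prime number theorem, the Siegel--Walfisz theorem, Vinogradov's estimate or Bourgain's multi-frequency maximal inequality.
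\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\mathbb P$ for the set of odd primes. The operators studied in this note act on functions on $\mathbb Z$ by
\[
\mathcal A_N f(x)=N^{-1}\sum_{p\in\mathbb P\;:\;p\le N}(\log p)f(x-p),
\qquad
\mathcal A^*f=\sup_N|\mathcal A_Nf|.
\]
Its purpose is to give a simpler proof of the two theorems of Han, Krause, Lacey and Yang \cite{HKLY} about them.

An interval is a set $I=[a,b]\cap\mathbb Z$ with $a,b\in\mathbb Z$, and $|I|$ is its cardinality. Its double to the left is $2I=[a-|I|,b]\cap\mathbb Z$. We use the notation
\[
\langle f\rangle_{I,r}=\Bigl(\frac1{|I|}\sum_{x\in I}|f(x)|^r\Bigr)^{1/r},
\qquad r'=\frac r{r-1}.
\]
The first theorem concerns a single average.

\begin{theorem}[\cite{HKLY}]\label{t:fixed}
Let $1<r<\infty$. For every $N\ge1$, every interval $I$ with $|I|=N$, and every function $f$,
\[
\langle\mathcal A_Nf\rangle_{I,r'}\le C_r\langle f\rangle_{2I,r}.
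\]
\end{theorem}

The second concerns all scales at once. Call a family $\mathcal S$ of intervals \emph{sparse} if one can choose pairwise disjoint sets $E_P\subset P$, for $P\in\mathcal S$, with $|E_P|\ge\frac12|P|$. (Only $|E_P|>\frac1{10}|P|$ is asked for in \cite{HKLY}.) Let $(\cdot,\cdot)$ be the inner product of $\ell^2(\mathbb Z)$.

\begin{theorem}[\cite{HKLY}]\label{t:sparse}
Let $1<r,s<2$. Given finitely supported $f$ and $g$, there is a sparse family $\mathcal S$ with
\[
|(\mathcal A^*f,g)|\le C_{r,s}\sum_{P\in\mathcal S}\langle f\rangle_{2P,r}\langle g\rangle_{P,s}|P|.
\]
\end{theorem}

Weighted inequalities follow by a standard argument, recalled at the end of Section~\ref{s:sparse}.

\begin{corollary}[\cite{HKLY}]\label{c:weights}
If $1<t<\infty$ and $w$ is a Muckenhoupt $A_t$ weight, then $\mathcal A^*$ is bounded on $\ell^t(w)$.
\end{corollary}

\bigskip
The unweighted maximal inequality is due to Bourgain \cite{B88} and, for all $t>1$, to Wierdl \cite{W}; see also Mirek--Trojan \cite{MT}. Trojan \cite{T} and Lacey--Mousavi--Rahimi \cite{LMR} obtained endpoint refinements, which we do not pursue. Primes in progressions and Gaussian primes are treated in \cite{GLMR,GKLMR}, and Hong--Wang \cite{HW} recently gave a streamlined, noncommutative version of Wierdl's argument. These works approximate the multiplier of the prime average by the circle method, which requires asymptotics for primes in progressions and a minor arc estimate. The proof in \cite{HKLY} quotes the Siegel--Walfisz and Vinogradov estimates for this purpose. It also quotes two results of Bourgain: the multi-frequency maximal inequality \cite{B89} and a moment bound for Ramanujan sums \cite{B93}.

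\medskip
None of these four results is used here. We majorize the kernel instead of approximating it. The majorant is an exact sum of Ramanujan sums, so no exponential sum over primes has to be estimated. The terms with denominator about $Q$ satisfy a pointwise bound that loses $Q^\varepsilon$ and an $\ell^2$ maximal bound that gains $Q^{-1/4}$. Any power gain is enough, and for that reason crude proofs of both bounds are available. Together they give one inequality, Theorem~\ref{t:key}, which implies both theorems directly for general functions.

The ingredients have precedents. The majorant is Selberg's, used as an enveloping sieve in the manner of Ramar\'e--Ruzsa \cite{RR} and Green--Tao \cite{GT}. The latter paper, which frees the restriction theorem for the primes from $L$-functions, is the closest model for our approach, and Lemma~\ref{l:sieve} is a form of its Proposition~3.1. The moment computation in Lemma~\ref{l:point} is of a standard kind; compare \cite[\S9]{GT2}. In Lemma~\ref{l:two} we pass to complete residue systems, as in \cite{W}, and apply Cauchy--Schwarz in the denominator, as in \cite[\S3.1]{HW}; see also \cite{T}. Playing an $\ell^2$ gain against a pointwise bound at a stopping time is the High Low idea of \cite{HKLY}. What this note adds is the observation that an upper bound sieve suffices for these theorems, and the short proof that results. All three lemmas are proved in full.

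\section{Preliminaries}

The letter $p$ always denotes a prime, and $q,q_1,q_2,d$ always denote \emph{squarefree} positive integers. As usual, $\mu$ and $\phi$ are the functions of M\"obius and Euler, and $\omega(q)$ is the number of prime factors of $q$. Implied constants depend only on Lebesgue exponents and on $\varepsilon$. Since $3/(p-1)\le p^{-3/4}$ for all but finitely many $p$,
\begin{equation}\label{e:phi}
3^{\omega(q)}/\phi(q)\lesssim q^{-3/4}.
\end{equation}

Let $\mathbb D=\{4,8,16,\dots\}$, and put
\[
\mathcal B_Nf(x)=N^{-1}\sum_{N/2<p\le N}(\log p)f(x-p),\qquad N\in\mathbb D.
\]
For $f\ge0$ and any integer $N\ge1$, sorting the primes into dyadic blocks gives
\begin{equation}\label{e:blocks}
\mathcal A_Nf\le\sum_{M\in\mathbb D\;:\;M<2N}\frac MN\,\mathcal B_Mf\le4\sup_{M\in\mathbb D}\mathcal B_Mf.
\end{equation}

Set $e(\xi)=e^{2\pi i\xi}$ and $\widehat f(\xi)=\sum_nf(n)e(-n\xi)$, and let $\|\xi\|$ be the distance from $\xi$ to $\mathbb Z$. The kernel $\gamma_N=N^{-1}\mathbf 1_{[1,N]}$ satisfies
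\begin{equation}\label{e:gamma}
|\widehat{\gamma_N}(\xi)|\le(2N\|\xi\|)^{-1}.
\end{equation}
With $\mathbb A_q=\{1\le a\le q:\gcd(a,q)=1\}$, the Ramanujan sum and the complete sum are
\[
c_q(n)=\sum_{a\in\mathbb A_q}e(an/q),
\qquad
u_q(n)=\sum_{a=1}^qe(an/q)=q\,\mathbf 1_{q\mid n}.
\]
We normalize the first by $h_q=\mu(q)c_q/\phi(q)$. By the Chinese remainder theorem,
\begin{equation}\label{e:h}
h_q=\prod_{p\mid q}h_p,
\qquad
h_p(n)=\begin{cases}-1,&p\mid n,\\ 1/(p-1),&p\nmid n.\end{cases}
\end{equation}

The Hardy--Littlewood maximal theorem states that $\|\sup_N\gamma_N*|f|\|_t\lesssim\|f\|_t$ for $1<t<\infty$. Now $|(u_q\gamma_N)*f(x)|$ is at most the mean of $|f(x-mq)|$ over $1\le m\le N/q$. So the same theorem, applied on each residue class modulo $q$, gives
\begin{equation}\label{e:HL}
\Bigl\|\sup_{N\ge q}|(u_q\gamma_N)*f|\Bigr\|_2\lesssim\|f\|_2,
\qquad\text{uniformly in }q.
\end{equation}

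\section{Majorizing Kernels}

The next estimate says that the prime averages of $f$ are highly integrable, provided we only use scales at which the ordinary averages of $f^r$ are bounded. For a function $\tau$ with values in $\mathbb D$, write $\mathcal B_\tau f(x)=\mathcal B_{\tau(x)}f(x)$.

\begin{theorem}\label{t:key}
Let $1<r<2<k<\infty$, and let $f\ge0$ be finitely supported. Suppose that $X\subset\mathbb Z$, $\tau:X\to\mathbb D$ and $\lambda\ge0$ satisfy
\begin{equation}\label{e:admissible}
(\gamma_{\tau(x)}*f^r)(x)\le\lambda^r,\qquad x\in X.
\end{equation}
Then $\|\mathcal B_\tau f\|_{\ell^k(X)}\lesssim\lambda^{1-r/k}\|f\|_r^{r/k}$.
\end{theorem}

Three lemmas go into the proof. The first is the sieve. All that it uses about a large prime is that it has no small prime factor.

\begin{lemma}\label{l:sieve}
For each $N\in\mathbb D$ there are real numbers $b_N(q)$, vanishing for $q>N^{1/4}$ and with $|b_N(q)|\le3^{\omega(q)}$, such that
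\[
\beta_N=\sum_qb_N(q)h_q
\]
is non-negative on $\mathbb Z$, and $\beta_N(p)\ge\frac18\log N$ for all primes $p>N/2$.
\end{lemma}

\begin{proof}
Let $R=N^{1/8}$, so that $R\le N/2$, and define
\[
G=\sum_{d\le R}\frac1{\phi(d)},
\qquad
\beta_N=\frac1G\Bigl(\sum_{q\le R}h_q\Bigr)^2\ge0.
\]
The number $1/\phi(d)=\prod_{p\mid d}(p^{-1}+p^{-2}+\cdots)$ is the sum of $1/n$ over all $n\geq 1$ with the same prime factors as $d$. Hence $G\ge\sum_{n\le R}1/n\ge\log R$. If $p>R$, then $h_q(p)=1/\phi(q)$ for all $q\le R$, and so $\beta_N(p)=G\ge\frac18\log N$.

It remains to expand the square. Checking the two values in \eqref{e:h} shows that
\[
h_p^2=\frac1{p-1}-\frac{p-2}{p-1}\,h_p.
\]
Using this at each prime that divides both $q_1$ and $q_2$, we get
\[
h_{q_1}h_{q_2}=\sum_{d\mid\gcd(q_1,q_2)}\frac{\kappa(q_1,q_2,d)}{\phi(d)}\,h_{\lcm(q_1,q_2)/d},
\qquad|\kappa(q_1,q_2,d)|\le1.
\]
Sum over $q_1,q_2\le R$. Only $d\le R$, and only $h_q$ with $q\le R^2$, occur. For given $q$ and $d$, the integers $q_1/d$ and $q_2/d$ must have least common multiple $q$, which leaves at most $3^{\omega(q)}$ pairs $(q_1,q_2)$. The total coefficient of $h_q$ is therefore at most $3^{\omega(q)}G$ in absolute value. Divide by $G$.
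\end{proof}

Group the denominators dyadically. For $Q\in\{1,2,4,\dots\}$ and $N\in\mathbb D$, let
\[
L_{Q,N}=\gamma_N\sum_{Q\le q<2Q}b_N(q)h_q.
\]
This kernel is zero unless $N\ge Q^4$. By Lemma~\ref{l:sieve}, the kernel of $\mathcal B_N$ is at most $8\gamma_N\beta_N$, and so
\begin{equation}\label{e:major}
0\le\mathcal B_Nf\le8\sum_QL_{Q,N}*f,\qquad f\ge0.
\end{equation}
Each piece is controlled pointwise by an ordinary average, with a small loss.

\begin{lemma}\label{l:point}
For $1<t<\infty$ and $\varepsilon>0$, we have $|L_{Q,N}*f|\lesssim Q^\varepsilon(\gamma_N*|f|^t)^{1/t}$.
\end{lemma}

\begin{proof}
For $n\ge1$ we have $|L_{Q,N}(n)|\le(2Q)^\varepsilon\gamma_N(n)W(n)$, where, by \eqref{e:h},
\[
W(n):=\sum_q\frac{3^{\omega(q)}|h_q(n)|}{q^\varepsilon}
=\prod_{p\nmid n}\Bigl(1+\frac{3p^{-\varepsilon}}{p-1}\Bigr)\prod_{p\mid n}(1+3p^{-\varepsilon})
\lesssim\prod_{p\mid n}(1+3p^{-\varepsilon}).
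\]
Put $K=4^{t'}$. By convexity, $(1+3y)^{t'}\le1+Ky$ for $0\le y\le1$. As $[1,N]$ contains at most $N/d$ multiples of $d$,
\[
\frac1N\sum_{n=1}^NW(n)^{t'}
\lesssim\frac1N\sum_{n=1}^N\sum_{d\mid n}\frac{K^{\omega(d)}}{d^\varepsilon}
\le\sum_d\frac{K^{\omega(d)}}{d^{1+\varepsilon}}
=\prod_p\Bigl(1+\frac K{p^{1+\varepsilon}}\Bigr)<\infty.
\]
The lemma follows from H\"older's inequality.
\end{proof}

In $\ell^2$ there is a gain, because different denominators see different frequencies.

\begin{lemma}\label{l:two}
We have $\bigl\|\sup_{N\in\mathbb D}|L_{Q,N}*f|\bigr\|_2\lesssim Q^{-1/4}\|f\|_2$.
\end{lemma}

\begin{proof}
For $Q\le q<2Q$, let
\[
\Omega_q=\bigl\{\xi\in\mathbb R/\mathbb Z:\|\xi-a/q\|<1/(8Q^2)\text{ for some }a\in\mathbb A_q\bigr\},
\]
and define $f_q$ by $\widehat{f_q}=\mathbf 1_{\Omega_q}\widehat f$. Distinct fractions in $\mathbb R/\mathbb Z$ with denominators below $2Q$ are more than $1/(4Q^2)$ apart. So the sets $\Omega_q$ are disjoint, and $\sum_q\|f_q\|_2^2\le\|f\|_2^2$.

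The difference $(c_q\gamma_N)*f-(u_q\gamma_N)*f_q$ has Fourier transform
\[
\widehat f(\xi)\sum_{a=1}^q\bigl[\mathbf 1_{\mathbb A_q}(a)-\mathbf 1_{\Omega_q}(\xi)\bigr]\widehat{\gamma_N}(\xi-a/q).
\]
If $\|\xi-a/q\|<1/(8Q^2)$, then by the same separation $\xi\in\Omega_q$ exactly when $a\in\mathbb A_q$, and the bracket vanishes. Every other term of the sum has size at most $4Q^2/N$, by \eqref{e:gamma}. Thus the difference has $\ell^2$ norm at most $8Q^3N^{-1}\|f\|_2$. Adding these errors over dyadic $N\ge Q^4$, and using \eqref{e:HL} for $f_q$, we obtain
\[
\Bigl\|\sup_{N\in\mathbb D\;:\;N\ge Q^4}|(c_q\gamma_N)*f|\Bigr\|_2\lesssim\|f_q\|_2+Q^{-1}\|f\|_2.
\]
By \eqref{e:phi}, the coefficient of $c_q\gamma_N$ in $L_{Q,N}$ is $O(Q^{-3/4})$, uniformly in $N$. Cauchy--Schwarz in $q$ now gives
\[
\Bigl\|\sup_{N\in\mathbb D}|L_{Q,N}*f|\Bigr\|_2
\lesssim Q^{-3/4}\sum_{Q\le q<2Q}\bigl(\|f_q\|_2+Q^{-1}\|f\|_2\bigr)
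\lesssim Q^{-1/4}\|f\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}]
With $X$ and $\tau$ held fixed, consider the linear operators
\[
T_Qg(x)=(L_{Q,\tau(x)}*g)(x)\quad\text{for }x\in X,
\qquad T_Qg(x)=0\quad\text{otherwise}.
\]
Let $t=(1+r)/2$, and define $0<\theta<1$ by $1/r=(1-\theta)/t+\theta/2$. Lemma~\ref{l:point} with exponent $\sqrt t$, and the Hardy--Littlewood theorem on $\ell^{\sqrt t}$, show that $T_Q$ has norm $O(Q^\varepsilon)$ on $\ell^t$. By Lemma~\ref{l:two}, it has norm $O(Q^{-1/4})$ on $\ell^2$. The Riesz--Thorin theorem yields
\[
\|T_Qf\|_r\lesssim Q^{\varepsilon-\theta/4}\|f\|_r.
\]
On the other hand, Lemma~\ref{l:point} with exponent $r$, together with \eqref{e:admissible}, gives $\|T_Qf\|_\infty\lesssim Q^\varepsilon\lambda$. Therefore
\[
\|T_Qf\|_k\le\|T_Qf\|_\infty^{1-r/k}\|T_Qf\|_r^{r/k}
\lesssim Q^{\varepsilon-\theta r/(4k)}\lambda^{1-r/k}\|f\|_r^{r/k}.
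\]
Take $\varepsilon=\theta r/(8k)$, sum over $Q\in\{1,2,4,\dots\}$, and apply \eqref{e:major}.
\end{proof}

\section{Fixed Scale}

Theorem~\ref{t:fixed} comes from the case of constant $\tau$. Since $\langle f\rangle_{I,r}$ increases with $r$, the exponents $r\ge2$ follow from $r=3/2$. So let $1<r<2$. On $I$, the function $\mathcal A_Nf$ depends only on the values of $f$ on $2I$. We may thus assume that $f$ is non-negative and supported on $2I$.

For $M\in\mathbb D$, condition \eqref{e:admissible} holds with $X=\mathbb Z$, $\tau\equiv M$ and $\lambda=M^{-1/r}\|f\|_r$. Theorem~\ref{t:key} with $k=r'$ gives $\|\mathcal B_Mf\|_{r'}\lesssim M^{1/r'-1/r}\|f\|_r$. By \eqref{e:blocks},
\[
\|\mathcal A_Nf\|_{r'}\lesssim\frac1N\sum_{M\in\mathbb D\;:\;M<2N}M^{2/r'}\|f\|_r\lesssim N^{1/r'-1/r}\|f\|_r.
\]
Dividing by $N^{1/r'}$ proves Theorem~\ref{t:fixed}. \qed

\section{Sparse Bound}\label{s:sparse}

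For Theorem~\ref{t:sparse} we may assume $f,g\ge0$. The sparse family comes from the classical Calder\'on--Zygmund selection. A dyadic interval is a set $[m2^n,(m+1)2^n)\cap\mathbb Z$ with $m\in\mathbb Z$ and $n\ge0$. Put $\alpha(I)=\langle f\rangle_{2I,r}^r$. For each $j\in\mathbb Z$, only finitely many dyadic $I$ have $\alpha(I)>16^j$, since $f$ is finitely supported. Let $\mathcal S_j$ consist of the maximal ones.

Observe that $I\subset J$ implies $2I\subset2J$. Comparing $P\in\mathcal S_j$ with its dyadic parent, we find
\begin{equation}\label{e:level}
16^j<\alpha(P)\le2\cdot16^j,\qquad P\in\mathcal S_j.
\end{equation}
In particular, no interval belongs to two of the families $\mathcal S_j$.

\begin{lemma}\label{l:sparse}
The family $\mathcal S=\bigcup_j\mathcal S_j$ is sparse.
\end{lemma}

\begin{proof}
Let $U_j$ be the union of the intervals in $\mathcal S_j$. These intervals are disjoint, and $U_{j+1}\subset U_j$. Hence the sets $E_P=P\setminus U_{j+1}$, for $j\in\mathbb Z$ and $P\in\mathcal S_j$, are pairwise disjoint.

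Fix $P\in\mathcal S_j$. By its maximality, every $I\in\mathcal S_{j+1}$ that meets $P$ lies in $P$. From the doubles of these intervals, choose a minimal subfamily $\{2I_i\}$ with the same union. No point lies in three of the $2I_i$, and all of them lie in $2P$. By \eqref{e:level},
\[
|P\cap U_{j+1}|\le\sum_i|2I_i|
\le\frac1{16^{j+1}}\sum_i\sum_{x\in2I_i}f(x)^r
\le\frac{2\,|2P|\,\alpha(P)}{16^{j+1}}\le\frac{|P|}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
For each $x$ we have $\mathcal B_Nf(x)=0$ for all large $N$. So by \eqref{e:blocks} there is a function $\tau:\mathbb Z\to\mathbb D$ with $\mathcal A^*f\le4\mathcal B_\tau f$. Let $I_x$ be the dyadic interval of length $\tau(x)$ that contains $x$. Then
\begin{equation}\label{e:local}
x-n\in2I_x,\qquad1\le n\le\tau(x).
\end{equation}
If $\alpha(I_x)=0$, then $\mathcal B_\tau f(x)=0$, and we discard $x$. Otherwise, take $j$ with $16^j<\alpha(I_x)\le16^{j+1}$, and assign $x$ to the interval $P\in\mathcal S_j$ that contains $I_x$. Let $X_P\subset P$ be the set of points assigned to $P$, and let $f_P=f\mathbf 1_{2P}$.

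For $x\in X_P$, it follows from \eqref{e:local} and \eqref{e:level} that $\mathcal B_\tau f(x)=\mathcal B_\tau f_P(x)$, and that
\[
(\gamma_{\tau(x)}*f_P^r)(x)\le2\alpha(I_x)\le32\alpha(P).
\]
Apply Theorem~\ref{t:key} to $f_P$ on $X_P$, with $\lambda=32\langle f\rangle_{2P,r}$ and $k=s'$. As $\|f_P\|_r^r=2|P|\langle f\rangle_{2P,r}^r$, the result is
\[
\|\mathcal B_\tau f\|_{\ell^{s'}(X_P)}\lesssim\langle f\rangle_{2P,r}|P|^{1/s'}.
\]
By H\"older's inequality,
\[
(\mathcal A^*f,g)\le4\sum_{P\in\mathcal S}\|\mathcal B_\tau f\|_{\ell^{s'}(X_P)}\|g\|_{\ell^s(P)}
\lesssim\sum_{P\in\mathcal S}\langle f\rangle_{2P,r}\langle g\rangle_{P,s}|P|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:weights}]
Let $\mathcal Mf(x)=\sup_{I\ni x}\langle f\rangle_{I,1}$. We use two classical facts \cite{M}: for $1<t<\infty$ and $w\in A_t$, the operator $\mathcal M$ is bounded on $\ell^t(w)$, and $w\in A_{t/r}$ for all $r>1$ close enough to $1$. The dual weight $\sigma=w^{1-t'}$ lies in $A_{t'}$. Choose $r,s\in(1,2)$ with $r<t$ and $s<t'$, such that $w\in A_{t/r}$ and $\sigma\in A_{t'/s}$. Since the sets $E_P$ are disjoint and $|P|\le2|E_P|$, Theorem~\ref{t:sparse} gives, for finitely supported $f,g\ge0$,
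\[
(\mathcal A^*f,g)\lesssim\sum_{x\in\mathbb Z}\bigl(\mathcal M(f^r)(x)\bigr)^{1/r}\bigl(\mathcal M(g^s)(x)\bigr)^{1/s}
\lesssim_w\|f\|_{\ell^t(w)}\|g\|_{\ell^{t'}(\sigma)}.
\]
Duality and monotone convergence finish the proof.
\end{proof}

\end{document}
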